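\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\ii}{\mathrm{i}}
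\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\FREE}{\textbf{[FREE]}}
\newcommand{\ERG}{\textbf{[ERG]}}
\newcommand{\EXP}{\textbf{[EXP]}}
\newcommand{\BIV}{\textbf{[BIV]}}

\title[Quantum Ergodicity for Graphs Twisted by Cat Maps]{Quantum Ergodicity for Graphs Twisted by Cat Maps: a Criterion and a Power Saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Laplacian of a fixed regular graph twisted by quantum cat maps, a model due to Kim and Ma. We show that quantum ergodicity for kernel observables holds if and only if the holonomy is faithful and ergodic. This removes their block invertibility assumption, and we obtain logarithmic rates both here and in the Kesten--McKay law. If the holonomy also has a spectral gap, as it always does on the two-torus, then away from at most three energies the proportion of eigensections that fail to equidistribute is polynomially small. In general this is optimal up to the exponent, and quantum unique ergodicity fails.
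\end{abstract}

\maketitle

\section{Introduction}

Kim--Ma \cite{KM} recently introduced a model of quantum chaos in which the edges of a fixed regular graph carry quantum cat maps. We determine when quantum ergodicity holds in this model, and we estimate how many eigensections can escape it.

\subsection{Main results}

We begin by recalling the model.

\subsubsection{Graph vector bundles}

For even $N$, let $\cH_N$ be the $N^n$-dimensional space of quantum states of $\bT^{2n}=\R^{2n}/\Z^{2n}$, and let $\op_N$ be the Weyl quantization (see \S\,\ref{s:trans}). A \emph{quantum cat map} for $E\in\Sp_{2n}(\Z)$ is a unitary operator $M_E$ on $\cH_N$ such that $M_E^{-1}\op_N(f)M_E=\op_N(f\circ E)$ for all smooth $f$. It is unique up to a phase.

Let $X$ be a finite connected $d$-regular graph, possibly with loops and multiple edges. We assume $d\geqslant3$, since $d=2$ leads to a single cat map, and we put $q=d-1$. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e\neq e$. Fix matrices $\chi_e\in\Sp_{2n}(\Z)$ with $\chi_{\bar e}=\chi_e^{-1}$. For each $N$, choose quantum cat maps $M_e$ for $\chi_e$, with arbitrary phases subject to $M_{\bar e}=M_e^{-1}$. The vector bundle Laplacian acts on $\cH_N$-valued functions on $X$ by
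\begin{equation}
(\Delta^Nu)(v)=\sum_{o(e)=v}M_e\,u(t(e)).
\end{equation}
Put $D_N=|X|N^n$. Let $(u_i)_{i=1}^{D_N}$ be an orthonormal basis of eigensections of $\Delta^N$, with eigenvalues $\lambda_i$. No constant in this paper depends on $N$, on the phases or on the basis.

\subsubsection{Three assumptions}

For a path $p=e_1\cdots e_k$, put $\chi_p=\chi_{e_1}\cdots\chi_{e_k}$ and $M_p=M_{e_1}\cdots M_{e_k}$. On loops at a base vertex this gives the holonomy $\chi\colon\Gamma=\pi_1(X)\to\Sp_{2n}(\Z)$. We consider the following conditions.
\begin{itemize}
\item[\FREE] The representation $\chi$ is injective.
\item[\ERG] The action of $\chi(\Gamma)$ on $\bT^{2n}$ is ergodic. Equivalently, each nonzero vector of $\Z^{2n}$ has an infinite orbit under $\chi(\Gamma)^T$.
\item[\EXP] This action has a spectral gap: for a finite set $S$ generating $\Gamma$, every $f\in L^2(\bT^{2n})$ of mean zero satisfies $\|f\|\leqslant C\max_{s\in S}\|f\circ\chi(s)-f\|$.
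\end{itemize}
Clearly \EXP\ implies \ERG. By Bekka--Guivarc'h \cite[Theorem 1]{BG}, \EXP\ holds if and only if there is no nontrivial invariant factor torus on which $\chi(\Gamma)$ acts as a virtually abelian group. Since $\Gamma$ is a nonabelian free group, \emph{for $n=1$ the condition \FREE\ implies the other two}.

Kim--Ma assume \BIV, that the upper right $n\times n$ block of $\chi(\gamma)$ is invertible for every $\gamma\neq1$. This is strictly stronger than \FREE. For instance, it excludes every holonomy whose image has finite index in $\mathrm{SL}_2(\Z)$.

\subsubsection{Eigenvalue density}

Let $\mu_{\KM}$ be the Kesten--McKay measure, which has density $d\sqrt{4q-\lambda^2}/(2\pi(d^2-\lambda^2))$ on $[-2\sqrt q,2\sqrt q]$.

\begin{theo}\label{t:KM}
Assume \FREE. Then for every interval $I\subseteq\R$,
\begin{equation}
\Big|\frac1{D_N}\#\{i\mid\lambda_i\in I\}-\mu_{\KM}(I)\Big|\leqslant\frac C{\log N}.
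\end{equation}
\end{theo}

Convergence under \BIV, without a rate, is \cite[Theorem 1.1]{KM}.

\subsubsection{Eigensection equidistribution}

Let $\cP_k$ be the set of nonbacktracking paths of length $k$ in $X$, with $\cP_0=X$. A \emph{kernel function} of length $k$ is a family $Q=(Q_p)_{p\in\cP_k}$ of functions on $\bT^{2n}$. For smooth $Q$, its quantization and its average are
\begin{equation}
(\op_N(Q)u)(v)=\sum_{o(p)=v}\op_N(Q_p)M_p\,u(t(p)),\qquad
\langle Q\rangle=\frac1{|\cP_k|}\sum_p\int_{\bT^{2n}}Q_p.
\end{equation}
The constant kernel function $\one_k$ satisfies $\op_N(\one_k)=h_k(\Delta^N)$, where $h_0=1$, $h_1=\lambda$, $h_2=\lambda^2-d$, and $h_{k+1}=\lambda h_k-qh_{k-1}$ for $k\geqslant2$. The quantum variance is
\begin{equation}
\Var_N(Q)=\frac1{D_N}\sum_i\big|\langle\op_N(Q)u_i,u_i\rangle-\langle Q\rangle h_k(\lambda_i)\big|^2.
\end{equation}
Kim--Ma \cite[Theorems 1.2 and 9.1]{KM} proved that it tends to zero under \BIV\ and \ERG.

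\begin{theo}\label{t:QE}
For any choice of phases, the following are equivalent.
\begin{enumerate}
\item[(a)] \FREE\ and \ERG\ hold.
\item[(b)] $\Var_N(Q)\to0$ for every smooth kernel function $Q$ of any length, and every choice of eigenbases.
\end{enumerate}
In that case, for $Q$ of length $k$,
\begin{equation}\label{e:rate}
\Var_N(Q)\leqslant C_k\|Q\|_{C^{2n+1}}^2(\log N)^{-\vartheta},
\end{equation}
with $\vartheta=\frac12$ in general and $\vartheta=1$ under \EXP.
\end{theo}

\subsubsection{Exceptional eigensections}

The bound \eqref{e:rate} leaves room for $N^n/\log N$ eigensections that are far from equidistributed. Our main result replaces this logarithmic saving by a power saving.

\begin{theo}\label{t:LD}
Assume \FREE\ and \EXP. Let $I\subset\R$ be a closed set with $\pm2\sqrt q\notin I$, and with $0\notin I$ if $X$ is bipartite. Then for every $f\in C^\infty(X\times\bT^{2n})$ and $\delta>0$ there are $C,c>0$ such that
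\begin{equation}\label{e:LD}
\#\big\{i\ \big|\ \lambda_i\in I,\ |\langle\op_N(f)u_i,u_i\rangle-\langle f\rangle|>\delta\big\}\leqslant CN^{n-c}.
\end{equation}
\end{theo}

One might hope that the set in \eqref{e:LD} is empty for large $N$, which would be quantum unique ergodicity. This is false, even under the assumptions of \cite{KM}.

\begin{theo}\label{t:ex}
Let $X$ be any graph as above.
\begin{enumerate}
\item[(i)] For every $n\geqslant2$ there are a holonomy satisfying \BIV\ and \EXP, and a smooth $f$ with $\langle f\rangle=0$, such that for every $N$ some eigenbasis contains $|X|N^{n-2}$ sections with $\langle\op_N(f)u_i,u_i\rangle=1$. If $n\geqslant3$, their eigenvalues are asymptotically distributed according to $\mu_{\KM}$.
\item[(ii)] For $n=2$ there are a holonomy satisfying \FREE\ and \ERG, a smooth $f$ and eigenbases such that $\Var_N(f)\geqslant c/\log N$ for infinitely many $N$.
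\end{enumerate}
\end{theo}

So in general the exponent $c$ in \eqref{e:LD} cannot exceed $2$. Under \FREE\ and \ERG\ alone, the best exponent $\vartheta$ lies in $[\frac12,1]$, and we do not determine it. We also leave open quantum unique ergodicity for $n=1$, and \eqref{e:LD} at the excluded energies. For bipartite $X$, the space $\ker\Delta^N$ has a basis of sections each supported on one side of $X$. Allowing $0\in I$ would therefore require a power saving for $\dim\ker\Delta^N$.

\subsection{Techniques and related results}

\subsubsection{Discrete quantum ergodicity}

Quantum ergodicity on large regular graphs is due to Anantharaman--Le Masson \cite{ALM}. For averaging operators on the sphere it was proved by Brooks--Le Masson--Lindenstrauss \cite{BLL}. Ma \cite{Ma} treated graph vector bundles with compact holonomy, and we borrow the labels \FREE\ and \EXP\ from that paper. Bordenave--Letrouit--Sabri \cite{BLS} proved quantum mixing on Schreier graphs. For \eqref{e:rate} we use a commutator identity of Anantharaman \cite[\S\S\,2, 3]{An17}. We combine it with a trace estimate that needs only $E\neq I$, obtained by the classical argument for the character of the Weil representation \cite{Ho,Ke}.

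\subsubsection{Large deviations}

On negatively curved manifolds, semiclassical large deviation bounds were obtained by Anantharaman--Rivi\`ere \cite{AR} from Egorov's theorem. Here the evolved observables $e^{\ii t\Delta^N}\op_N(f)e^{-\ii t\Delta^N}$ need not commute with each other, even as $N\to\infty$, and we argue differently.

We view matrix elements as eigenvalue velocities under a perturbation with a complex parameter $\beta$. The perturbation is selfadjoint up to $O(\beta^2)$ for real $\beta$, and it factors exactly through a weighted nonbacktracking operator. The factorization shows that few eigenvalues move far from the real axis when $|\beta|$ is small and fixed. A maximum principle in $\beta$ then bounds the velocities at $\beta=0$. For weighted Ihara--Bass formulas see \cite{WF,An17b}. Our count of complex eigenvalues is in the spirit of \cite{An10,Sch}, and the subharmonicity of spectral quantities goes back to Vesentini \cite{Ve}.

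\subsubsection{Quantum cat maps}

Theorem \ref{t:ex} adapts two mechanisms known for a single cat map. Part (i) uses Kelmer's scars on invariant subtori \cite{Ke}. Part (ii) uses short quantum periods \cite{BDB,FNDB}, with which Schubert \cite{Sc} showed that the logarithmic rate is sharp for a single map.

\subsection{Organization of the paper}

We prove the trace estimate in \S\,\ref{s:cat} and deduce Theorem \ref{t:KM} in \S\,\ref{s:KM}. The properties of kernel functions are collected in \S\,\ref{s:ker}. Theorems \ref{t:QE} and \ref{t:LD} are proved in \S\,\ref{s:QE} and \S\,\ref{s:LD}, which are independent of each other. The examples, including Theorem \ref{t:ex}, are in \S\,\ref{s:app}.

\section{Quantum Cat Maps}\label{s:cat}

In \S\,\ref{s:trans}, we recall the quantum translations, following \cite[\S\S\,3, 7]{KM}. In \S\,\ref{s:trace}, we bound traces without any condition on blocks.

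\subsection{Quantum translations}\label{s:trans}

The space $\cH_N$ has an orthonormal basis $(\mathsf v_j)_{j\in(\Z/N\Z)^n}$. For $\omega=(y,\eta)\in\Z^{2n}$, the character $e^{2\pi\ii\langle\omega,\cdot\rangle}$ is quantized by
\begin{equation}\label{e:U}
U_\omega\mathsf v_j=e^{\pi\ii\langle y,2j-\eta\rangle/N}\mathsf v_{j-\eta},
\end{equation}
and $\op_N(f)=\sum_\omega\widehat f(\omega)U_\omega$. Let $\sigma(\omega,\omega')=\langle\eta,y'\rangle-\langle y,\eta'\rangle$. Since $N$ is even,
\begin{equation}\label{e:rel}
\begin{gathered}
U_\omega U_{\omega'}=e^{\pi\ii\sigma(\omega,\omega')/N}U_{\omega+\omega'},\qquad
U_{\omega+N\omega'}=(-1)^{\sigma(\omega,\omega')}U_\omega,\\
M_E^{-1}U_\omega M_E=U_{E^T\omega}.
\end{gathered}
\end{equation}
Write $\tr=N^{-n}\Tr$ on $\cH_N$. We have $\tr U_\omega=0$ unless $\omega\in N\Z^{2n}$. So the $U_\omega$, with $\omega$ running over representatives modulo $N$, form an orthonormal basis of $\mathrm{End}(\cH_N)$ with respect to $\tr$. For a vector or a matrix, $|\cdot|$ denotes the largest modulus of an entry.

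\subsection{Trace estimate}\label{s:trace}

\begin{prop}\label{p:trace}
If $E\neq I$, then $|\tr(U_\omega M_E)|\leqslant(|E-I|/N)^{1/2}$ for all $\omega\in\Z^{2n}$.
\end{prop}

\begin{proof}
Let $A=U_\omega M_E$. The trace of $Y\mapsto A^{-1}YA$ on $\mathrm{End}(\cH_N)$ is $|\Tr A|^2$. By \eqref{e:rel}, this map sends $U_{\omega'}$ to a unimodular multiple of $U_{E^T\omega'}$. Hence $|\Tr A|^2$ is at most the number of solutions of $(E^T-I)\omega'\equiv0$ modulo $N$. Let $a\neq0$ be an entry of $E^T-I$. The congruence in its row has at most $N^{2n-1}\gcd(a,N)\leqslant N^{2n-1}|a|$ solutions.
\end{proof}

In particular, under \FREE, every noncontractible closed path $\gamma$ of length $\ell$ satisfies
\begin{equation}\label{e:trace}
|\tr(U_\omega M_\gamma)|\leqslant C^\ell N^{-1/2}\qquad\text{for all }\omega\in\Z^{2n}.
\end{equation}

\section{Kesten--McKay Law}\label{s:KM}

In this section, we compare moments up to order $\log N$.

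\begin{proof}[Proof of Theorem \ref{t:KM}]
Let $\mu_N=D_N^{-1}\sum_i\delta_{\lambda_i}$. Its $j$-th moment is $|X|^{-1}\sum_\gamma\tr M_\gamma$, summed over the closed paths of length $j$. The contractible ones have $M_\gamma=I$ and give the $j$-th moment of $\mu_{\KM}$. By \eqref{e:trace},
\begin{equation}\label{e:mom}
\Big|\int\lambda^j\,d(\mu_N-\mu_{\KM})\Big|\leqslant C^jN^{-1/2}.
\end{equation}
Both measures live on $[-d,d]$. In the variable $\theta=\arccos(\lambda/d)$, the measure $\mu_{\KM}$ has bounded density. The indicator of an arc of the circle lies between two trigonometric polynomials of degree $T$ with bounded coefficients and $L^1$ error $O(1/T)$ \cite[Chapter 1]{Mo}. We apply this to the symmetric set of $\theta$ corresponding to $I$, and take even parts. Since $\cos j\theta$ is a polynomial in $\lambda$ of degree $j$ with coefficients at most $C^j$, we get
\[
|\mu_N(I)-\mu_{\KM}(I)|\leqslant C/T+C^TN^{-1/2}.
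\]
Now take $T=\lfloor c\log N\rfloor$ with $c$ small.
\end{proof}

Applying \eqref{e:mom} with $j=2T$ and Markov's inequality, we also find for each $\varepsilon>0$ a constant $c>0$ such that
\begin{equation}\label{e:out}
\#\{i\mid|\lambda_i|\geqslant2\sqrt q+\varepsilon\}=O(N^{n-c}).
\end{equation}

\section{Kernel Operators}\label{s:ker}

In \S\,\ref{s:HS}, we estimate Hilbert--Schmidt norms. In \S\,\ref{s:grad}, we study the commutator and the gradient. In \S\,\ref{s:transfer}, we treat the nonbacktracking transfer operator.

\subsection{Hilbert--Schmidt norms}\label{s:HS}

Let $\sK_k$ be the Hilbert space of kernel functions of length $k$, with $\|Q\|^2=\sum_p\int|Q_p|^2$. We extend $\op_N$ linearly to smooth elements of finite orthogonal sums of these spaces. Put $|Q|_1=\sum_{p,\omega}|\widehat Q_p(\omega)|$, so that $\|\op_N(Q)\|\leqslant|Q|_1$. The \emph{frequencies} of $Q$ are the $\omega$ for which some $\widehat Q_p(\omega)$ is nonzero. Hilbert--Schmidt norms are not normalized.

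\begin{lemma}\label{l:HS}
Assume \FREE. If all frequencies of $Q\in\bigoplus_{k\leqslant T}\sK_k$ satisfy $|\omega|<N/2$, then
\begin{equation}
N^{-n}\|\op_N(Q)\|_{\HS}^2\leqslant\|Q\|^2+C^TN^{-1/2}|Q|_1^2.
\end{equation}
\end{lemma}

\begin{proof}
The left side is the sum of $\widehat Q_p(\omega)\overline{\widehat Q_{p'}(\omega')}\tr(U_{\omega'}^{-1}U_\omega M_pM_{p'}^{-1})$ over all $\omega,\omega'$ and all $p,p'$ with the same origin and the same terminus. The terms with $p=p'$ add up to $\|Q\|^2$. If $p\neq p'$, then $p$ followed by the reverse of $p'$ is noncontractible, and \eqref{e:trace} applies.
\end{proof}

\subsection{Commutator and gradient operators}\label{s:grad}

For $p=e_1\cdots e_{k+1}\in\cP_{k+1}$, put $p^-=e_1\cdots e_k$ and $p^+=e_2\cdots e_{k+1}$. When $k=0$, these mean $o(e_1)$ and $t(e_1)$. Define $L,R,\nabla\colon\sK_k\to\sK_{k+1}$ by
\begin{equation}
(LQ)_p=Q_{p^+}\circ\chi_{e_1}^{-1},\qquad(RQ)_p=Q_{p^-},\qquad\nabla=L-R.
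\end{equation}
We have $LR=RL$. Moreover $L^*L=R^*R$ equals $d$ on $\sK_0$ and $q$ on $\sK_k$ for $k\geqslant1$. Hence $\|\nabla\|^2\leqslant4d$, and $\cM=q^{-1}LR\colon\sK_k\to\sK_{k+2}$ is an isometry for $k\geqslant1$. The next lemma is Anantharaman's identity \cite{An17} in the present setting.

\begin{lemma}\label{l:comm}
Let $K\in\sK_{k+1}$ be smooth. Then $\langle\op_N(\nabla^*\cM^jK)u_i,u_i\rangle$ does not depend on $j\geqslant0$.
\end{lemma}

\begin{proof}
Attaching an edge to one end of a nonbacktracking path either extends it or cancels an edge. By the Egorov identity,
\[
\Delta^N\op_N(K)=\op_N((L+L^*)K),\qquad\op_N(K)\Delta^N=\op_N((R+R^*)K).
\]
Also $\nabla^*\cM=q^{-1}(L^*LR-R^*RL)=-\nabla$. Thus
\[
\op_N(\nabla^*K-\nabla^*\cM K)=\op_N((\nabla+\nabla^*)K)=[\Delta^N,\op_N(K)],
\]
which has zero expectation in every eigensection. Now iterate.
\end{proof}

\begin{lemma}\label{l:poin}
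Under \ERG, the kernel of $\nabla$ on $\sK_k$ is $\C\one_k$. Under \EXP,
\begin{equation}\label{e:poin}
\|Q-\langle Q\rangle\one_k\|\leqslant C_k\|\nabla Q\|\qquad\text{for all }Q\in\sK_k.
\end{equation}
If every $Q_p$ is constant, then \eqref{e:poin} holds without any assumption.
\end{lemma}

\begin{proof}
In the universal covering tree, call two nonbacktracking paths of length $k$ adjacent if they are $p^-$ and $p^+$ for a nonbacktracking path $p$ of length $k+1$. We claim that the resulting graph is connected. This is clear for $k=0$. For $k\geqslant1$, fix an end of the tree. Since $d\geqslant3$, any path can be prolonged backwards by edges pointing towards this end. So it is connected to a path all of whose edges point towards the end. Two such paths can be shifted forwards until they coincide, which proves the claim.

For a path $\tilde p$ of the tree lying over $p$, put $\widetilde Q(\tilde p)=Q_p\circ\chi_a^{-1}$, where $a$ joins the base vertex to the origin of $\tilde p$. Then $\widetilde Q(\gamma\tilde p)=\widetilde Q(\tilde p)\circ\chi(\gamma)^{-1}$. The values of $\widetilde Q$ on adjacent paths differ in $L^2(\bT^{2n})$ by at most $\|\nabla Q\|$. Fix one lift $\tilde p$ of each $p\in\cP_k$, and let $f$ be the value of $\widetilde Q$ on one of them. By connectedness, all $\|\widetilde Q(\tilde p)-f\|$ and all $\|f\circ\chi(s)-f\|$, $s\in S$, are at most $C_k\|\nabla Q\|$. The three statements follow.
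\end{proof}

\subsection{The transfer operator}\label{s:transfer}

Put $\cA=R^*L$ on $\sK_0$ and $\cS=q^{-1}R^*L$ on $\sK_1$. Explicitly,
\begin{equation}
(\cA g)_v=\sum_{o(e)=v}g_{t(e)}\circ\chi_e^{-1},\qquad
(\cS\varphi)_e=\frac1q\sum_{ee'\in\cP_2}\varphi_{e'}\circ\chi_e^{-1}.
\end{equation}
The operator $\cA$ is selfadjoint and preserves positivity. The operator $\cS$ is a contraction, and $\cS R=L$ on $\sK_0$. Let $\cZ_0\subset\sK_0$ be spanned by $\one_0$ and, if $X$ is bipartite, by the function $\varsigma$ equal to $\pm1$ on the two sides. Put $\cZ_1=R\cZ_0$. Then $\cA$ preserves $\cZ_0$, both $\cS$ and $\cS^*$ preserve $\cZ_1$, and $\cS^2$ is the identity on $\cZ_1$.

\begin{lemma}\label{l:gap}
Assume \EXP. Then $\cS^2$ has norm less than $1$ on $\cZ_1^\perp$, and $\ker(d+\cA)\subseteq\cZ_0$. Moreover, let $w\in\cZ_0^\perp$ satisfy $\|w\|_\infty\leqslant C_0$, and let $m$ be multiplication by $|1+\beta Rw|^2$ on $\sK_1$. Then
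\begin{equation}\label{e:press}
\|(m\cS)^T\|\leqslant Ce^{C|\beta|^2T}
\end{equation}
for all $T\geqslant1$ and all small $\beta\in\C$, uniformly in $w$.
\end{lemma}

\begin{proof}
Suppose that $\|\varphi\|=1$ and $\|\cS^2\varphi\|^2\geqslant1-\varepsilon^2$. Write $\approx$ for equality up to $O(\varepsilon)$ in norm. For the first statement, it suffices to show that $\varphi$ lies within $O(\varepsilon)$ of $\cZ_1$. The identity
\[
\|L\varphi-R\cS\varphi\|^2=q(\|\varphi\|^2-\|\cS\varphi\|^2)
\]
gives $\varphi_{e'}\circ\chi_e^{-1}\approx(\cS\varphi)_e$ whenever $ee'\in\cP_2$. As $d\geqslant3$, two edges with the same origin have a common predecessor. So $\varphi\approx Ra$ for some $a\in\sK_0$. In the same way $\cS\varphi\approx Ra'$, and hence $La\approx Ra'$. Reversing the edges gives $Ra\approx La'$.

Thus $\nabla(a+a')\approx0$, so $a+a'$ is within $O(\varepsilon)$ of a constant by \eqref{e:poin}. Also $(L+R)b\approx0$ for $b=a-a'$. Let $b^\sharp$ have Fourier coefficients $|\widehat b_v(\omega)|$ for $\omega\neq0$, and $0$ for $\omega=0$. Then $\|\nabla b^\sharp\|\leqslant\|(L+R)b\|$, so $b^\sharp\approx0$ by \eqref{e:poin}. Hence $b$ is within $O(\varepsilon)$ of a function on $X$. On the finite dimensional space of such functions, the kernel of $L+R$ is contained in $\cZ_0$. So $b$, and therefore $a$, is within $O(\varepsilon)$ of $\cZ_0$, as required.

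Next, $(L+R)^*(L+R)=2(d+\cA)$ on $\sK_0$. If $(d+\cA)g=0$, then $\cS Rg=Lg=-Rg$, so $g\in\cZ_0$ by the first statement.

Finally, let $\Pi_1$ be the orthogonal projection onto $\cZ_1$. This space is an algebra closed under conjugation, and $Rw\perp\cZ_1$. So $\Pi_1(m-1)\Pi_1=O(|\beta|^2)$, while $m-1=O(|\beta|)$. With respect to $\cZ_1\oplus\cZ_1^\perp$, the norms of the blocks of $(m\cS)^2$ are therefore bounded by the entries of
\[
\begin{pmatrix}1+C|\beta|^2&C|\beta|\\C|\beta|&1-c+C|\beta|\end{pmatrix}.
\]
This matrix has norm $1+O(|\beta|^2)$, which proves \eqref{e:press}.
\end{proof}

\section{Quantum Ergodicity}\label{s:QE}

In this section, we prove Theorem \ref{t:QE}. We establish the variance bound in \S\,\ref{s:var} and the necessity of the two assumptions in \S\,\ref{s:nec}.

\subsection{Quantum variance}\label{s:var}

Assume \FREE\ and \ERG, and fix $k$. Constants may depend on $k$. Let $\delta_{p,\omega}$ be the kernel function equal to $e^{2\pi\ii\langle\omega,\cdot\rangle}$ on $p$ and to zero on the other paths. The function $\Var_N^{1/2}$ is a seminorm which vanishes on $\one_k$ and is at most $1$ on $\delta_{p,\omega}$ for $\omega\neq0$. Since
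\[
\sum_{p,\omega}(1+|\omega|)^{1/2}|\widehat Q_p(\omega)|\leqslant C\|Q\|_{C^{2n+1}},
\]
the frequencies $|\omega|>\sqrt N$ contribute $O(N^{-1/4}\|Q\|_{C^{2n+1}})$ to $\Var_N(Q)^{1/2}$. It therefore suffices to prove $\Var_N(Q)\leqslant C(\log N)^{-\vartheta}$ uniformly for
\[
Q=\delta_{p,\omega}-\langle\delta_{p,\omega}\rangle\one_k,\qquad|\omega|\leqslant\sqrt N.
\]

\begin{lemma}\label{l:dec}
For such $Q$ and any $T\geqslant1$, we can write $Q=\nabla^*K+Y$ with $K\in\sK_{k+1}$, $Y\in\sK_k$ and
\[
T^{-1}\|K\|^2+\|Y\|^2\leqslant CT^{-\vartheta},\qquad|K|_1+|Y|_1\leqslant C^T,
\]
where all frequencies of $K$ and $Y$ have size at most $C^T\sqrt N$.
\end{lemma}

\begin{proof}
Each of $L,R,L^*,R^*$ increases $|\cdot|_1$ and the size of the frequencies by at most a constant factor. So in both constructions below, only the first bound needs checking.

Suppose that \EXP\ holds or that $\omega=0$. Put $P=1-\nabla^*\nabla/(4d)$, and take
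\[
K=\frac1{4d}\sum_{j<T}\nabla P^jQ,\qquad Y=P^TQ.
\]
By \eqref{e:poin}, $\|P^jQ\|\leqslant e^{-cj}$. Hence $\|K\|\leqslant C$ and $\|Y\|\leqslant e^{-cT}$.

Now suppose only that $\omega\neq0$. On Fourier coefficients, $\nabla$ is the coboundary operator of a graph of bounded degree with vertex set $\cP_k\times\Z^{2n}$. Its edge $(p',\omega')\in\cP_{k+1}\times\Z^{2n}$ joins $(p'^-,\omega')$ to $(p'^+,\chi_{e}^T\omega')$, where $e$ is the first edge of $p'$. The component of $x_0=(p,\omega)$ is infinite, since otherwise its indicator would be a nonconstant element of $\ker\nabla$, against Lemma \ref{l:poin}. So there is a simple path $x_0,\dots,x_\ell$ with $\ell=\lceil\sqrt T\rceil$. With $Y=\ell^{-1}\sum_{j=1}^\ell\delta_{x_j}$, we have
\[
Q-Y=\sum_{j=1}^\ell\Big(1-\frac{j-1}\ell\Big)(\delta_{x_{j-1}}-\delta_{x_j})=\nabla^*K,
\]
where $K$ is supported on the $\ell$ edges of the path and has coefficients of modulus at most $1$. Thus $\|K\|^2\leqslant\ell$ and $\|Y\|^2=1/\ell$.
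\end{proof}

\begin{proof}[Proof of \eqref{e:rate}]
By Lemma \ref{l:comm}, $\op_N(Q)$ has the same expectation in each $u_i$ as $\op_N(Q')$, where
\[
Q'=Y+\frac1T\sum_{j<T}\nabla^*\cM^jK.
\]
The terms of the sum have different lengths, so they are orthogonal. This gives $\|Q'\|^2\leqslant2\|Y\|^2+8dT^{-1}\|K\|^2\leqslant CT^{-\vartheta}$. Also $|Q'|_1\leqslant C^T$, and the frequencies of $Q'$ have size at most $C^T\sqrt N$. Take $T=\lfloor c\log N\rfloor$ with $c$ small. For large $N$, Lemma \ref{l:HS} gives
\[
\Var_N(Q)\leqslant D_N^{-1}\|\op_N(Q')\|_{\HS}^2\leqslant CT^{-\vartheta}+C^TN^{-1/2}\leqslant C(\log N)^{-\vartheta}.\qedhere
\]
\end{proof}

\subsection{Necessity of the assumptions}\label{s:nec}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Suppose that \ERG\ fails. Summing cosines over a finite orbit in $\Z^{2n}\setminus\{0\}$ gives a nonzero real invariant trigonometric polynomial of mean zero. Transporting it along paths gives $Q\in\sK_0$ with $\nabla Q=0$. Then $\op_N(Q)$ is selfadjoint and commutes with $\Delta^N$. In a joint eigenbasis, $\Var_N(Q)=D_N^{-1}\|\op_N(Q)\|_{\HS}^2=\|Q\|^2/|X|$ for large $N$. So (b) implies \ERG.

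Now assume (b), and suppose that \FREE\ fails. Then some $p\in\cP_k$, $k\geqslant1$, starts and ends at a vertex $v$ and has $\chi_p=I$. The operator $M_p$ is a scalar, so
\[
|\langle\op_N(\delta_{p,0})u_i,u_i\rangle|=\|u_i(v)\|^2=\langle\op_N(\delta_{v,0})u_i,u_i\rangle.
\]
Applying (b) to $\delta_{p,0}$ and $\delta_{v,0}$, we see that $|h_k(\lambda_i)|$ tends in mean square to $\nu=|\cP_k|/|X|$. Therefore
\[
\frac1{|X|}\sum_{p',p''}\tr(M_{p'}M_{p''}^{-1})=\frac1{D_N}\|h_k(\Delta^N)\|_{\HS}^2\longrightarrow\nu^2,
\]
where $p',p''\in\cP_k$ have the same origin and the same terminus. Only $|X|\nu^2$ pairs have the same origin. Each term has modulus at most $1$, and by Proposition \ref{p:trace} it tends to zero unless $\chi_{p'}=\chi_{p''}$. So $\chi_{p'}=\chi_{p''}$ whenever $p'$ and $p''$ have the same origin.

Let $ee'\in\cP_2$. As $d\geqslant3$, there is $a\in\cP_{k-1}$ with both $a\bar e$ and $ae'$ in $\cP_k$. Hence $\chi_e\chi_{e'}=I$. It follows that $\chi$ is trivial on all paths of even length, so $\chi(\Gamma)$ has at most two elements. This contradicts \ERG.
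\end{proof}

\section{Exceptional Eigensections}\label{s:LD}

In this section, we assume \FREE\ and \EXP, and prove Theorem \ref{t:LD}. In \S\,\ref{s:NB}, we construct the perturbation. In \S\,\ref{s:zeros}, we count its complex eigenvalues. In \S\,\ref{s:sub}, we bound matrix elements for a special class of observables. In \S\,\ref{s:end}, we pass to all observables.

\subsection{Weighted nonbacktracking operators}\label{s:NB}

On the complement in $\C$ of $(-\infty,-2\sqrt q]\cup[2\sqrt q,\infty)$, let $\alpha=\alpha(z)$ be the holomorphic solution of
\begin{equation}
q\alpha+\alpha^{-1}=z
\end{equation}
with $|\alpha|<q^{-1/2}$ for $\im z>0$. It omits the values $0$ and $\pm1$. The other solution is $\tilde\alpha=(q\alpha)^{-1}$. Put
\begin{equation}
\begin{gathered}
\kappa=(1-\alpha^2)^{-1},\qquad s=q\alpha^2+\alpha^{-2},\qquad\tilde s=q\tilde\alpha^2+\tilde\alpha^{-2},\\
P_z(x)=(x-s)(x-\tilde s).
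\end{gathered}
\end{equation}
For real $z=2\sqrt q\cos\theta$ with $0<\theta<\pi$, we have $\alpha=q^{-1/2}e^{-\ii\theta}$, so
\begin{equation}\label{e:s}
s=d\cos2\theta+\ii(q-1)\sin2\theta,\qquad\tilde s=\bar s,
\end{equation}
and $P_z$ has real coefficients.

Fix $0<a<2\sqrt q$, and let $\Omega=\{|\re z|\leqslant a,\ |\im z|\leqslant1\}$. Fix a real trigonometric polynomial $g\in\cZ_0^\perp\subset\sK_0$, and define
\begin{equation}\label{e:w}
w=(\kappa\alpha)^{-1}(\tilde s-\cA)g\in\cZ_0^\perp,\qquad W=\op_N(w),\qquad V(z)=\op_N(P_z(\cA)g).
\end{equation}
The operator $V(z)$ is selfadjoint for real $z\in\Omega$. Write $W_v=\op_N(w_v)$. For $\beta\in\C$, let $\cB=\cB(\beta,z)$ act on $\cH_N$-valued functions on $\cP_1$ by
\begin{equation}
(\cB\xi)(e)=b_e\sum_{ee'\in\cP_2}\xi(e'),\qquad b_e=\alpha(1+\beta W_{o(e)})M_e.
\end{equation}

\begin{prop}\label{p:IB}
There is $r_0>0$ with the following property. For $|\beta|\leqslant r_0$ and $z$ in a fixed neighborhood of $\Omega$, the function $\det(1-\cB)$ equals $\det\cF$ up to a nowhere vanishing holomorphic factor. Here $\cF$ is holomorphic in $(\beta,z)$, and
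\begin{equation}\label{e:F}
\cF(\beta,z)=z-\Delta^N-\beta V(z)+O(|\beta|^2)
\end{equation}
in operator norm, uniformly in $N$ and $z$.
\end{prop}

\begin{proof}
Define $(\mathsf J\xi)(e)=b_e\xi(\bar e)$, $(\mathsf S\xi)(v)=\sum_{o(e)=v}\xi(e)$ and $(\mathsf Tu)(e)=b_eu(t(e))$. Then $1-\cB=1+\mathsf J-\mathsf T\mathsf S$. The norm of $W$ is bounded uniformly in $N$, and $\mathsf J^2$ is multiplication by $b_eb_{\bar e}=\alpha^2+O(|\beta|)$. So for small $\beta$ we have $(1+\mathsf J)^{-1}=(1-\mathsf J^2)^{-1}(1-\mathsf J)$. Consequently $\det(1-\cB)=\det(1+\mathsf J)\det\cG$, where $\cG=1-\mathsf S(1+\mathsf J)^{-1}\mathsf T$ is given by
\[
(\cG u)(v)=u(v)+\sum_{o(e)=v}(1-b_eb_{\bar e})^{-1}\big(b_eb_{\bar e}u(v)-b_eu(t(e))\big).
\]
We insert the expansion
\[
(1-b_eb_{\bar e})^{-1}=\kappa+\beta\kappa^2\alpha^2\big(W_{o(e)}+M_eW_{t(e)}M_e^{-1}\big)+O(|\beta|^2),
\]
and use $1+d(\kappa-1)=\kappa\alpha z$ and $1+\kappa\alpha^2=\kappa$. This gives
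\[
\frac{\cG}{\kappa\alpha}=z-\Delta^N+\beta\kappa\big(\alpha\op_N((d+\cA)w)-W\Delta^N-\alpha^2\Delta^NW\big)+O(|\beta|^2).
\]
Since $z(1+\alpha^2)=\alpha(s+d)$, the right side equals
\[
(1+\beta\kappa W)(z-\Delta^N)(1+\beta\kappa\alpha^2W)+\beta\kappa\alpha\op_N((\cA-s)w)+O(|\beta|^2).
\]
By \eqref{e:w}, $\kappa\alpha(\cA-s)w=-P_z(\cA)g$. So we may take
\[
\cF=(\kappa\alpha)^{-1}(1+\beta\kappa W)^{-1}\cG\,(1+\beta\kappa\alpha^2W)^{-1}.\qedhere
\]
\end{proof}

Let $Z(\beta)$ be the set of zeros of $\det\cF(\beta,\cdot)$ in $\Omega$, counted with multiplicity. For $z\in Z(\beta)$, choose a unit vector $u\in\ker\cF$ and take the imaginary part of $\langle\cF u,u\rangle=0$. Since $V(z)=V(\re z)+O(|\im z|)$, we get, after decreasing $r_0$,
\begin{equation}\label{e:strip}
|\im z|\leqslant C_1(|\im\beta|+|\beta|^2)\qquad\text{for }z\in Z(\beta).
\end{equation}

\subsection{Counting zeros}\label{s:zeros}

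We now show that all but a few zeros satisfy $\im z\leqslant C|\beta|^2$, even when $\beta$ is not real.

\begin{prop}\label{p:zeros}
After decreasing $r_0$, there is $C_2$ with the following property. For every $0<\eta<1$ there are $C,c>0$ such that
\begin{equation}
\#\{z\in Z(\beta)\mid\im z\geqslant\eta\}\leqslant CN^{n-c}
\end{equation}
whenever $|\beta|\leqslant r_0$ and $C_2|\beta|^2\leqslant\eta$.
\end{prop}

\begin{proof}
1. Let $|z|<4d$ and $\im z>0$. There $|w|_1$ is uniformly bounded. Writing $z=\sqrt q(\zeta+\zeta^{-1})$ with $\zeta=(\sqrt q\alpha)^{-1}$, we find $\im z\leqslant2\sqrt q(|\zeta|-1)$. Hence $q|\alpha|^2\leqslant e^{-c_0\im z}$ for some $c_0>0$.

Let $T\leqslant c\log N$ with $c$ small. The $(e_1,e_{T+1})$ block of $\cB^T$ is the sum of $b_{e_1}\cdots b_{e_T}$ over the nonbacktracking paths $e_1\cdots e_{T+1}$. For $p=e_1\cdots e_T$, put
\[
G_p=\prod_{j=1}^T\big(1+\beta\,w_{o(e_j)}\circ\chi_{e_1\cdots e_{j-1}}^{-1}\big).
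\]
By the Egorov identity, $b_{e_1}\cdots b_{e_T}=\alpha^T\op_N(G'_p)M_p$, where $\op_N(G_p')$ is the ordered product of the quantizations of these factors. Expand the factors in Fourier series. All frequencies have size at most $C^T$, so the phases coming from \eqref{e:rel} are $1+O(C^T/N)$. Hence $|G|_1\leqslant C^T$ and $|G'-G|_1\leqslant C^T/N$.

In the notation of Lemma \ref{l:gap}, $\|G\|^2=q^{T-1}\langle(m\cS)^T\one_1,\one_1\rangle$. Each $p$ occurs in $q$ blocks. Applying Lemma \ref{l:HS} to each block, and then \eqref{e:press}, we obtain
\begin{equation}
N^{-n}\|\cB^T\|_{\HS}^2\leqslant Ce^{(C_3|\beta|^2-c_0\im z)T}+C^TN^{-1/2}.
\end{equation}
Put $C_2=4C_3/c_0$, and take $T=\lfloor c'\log N\rfloor$ with $c'$ small. If $C_2|\beta|^2\leqslant\eta$, then on the convex domain $\Omega'=\{|z|<4d,\ \im z>\eta/2\}$ the trace norm of $\cB^{2T}$ satisfies
\begin{equation}\label{e:trn}
\|\cB^{2T}\|_{\mathrm{tr}}\leqslant\|\cB^T\|_{\HS}^2\leqslant A_N,\qquad A_N=CN^{n-c}.
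\end{equation}

2. Consider the holomorphic function $H(z)=\det(1-\cB^{2T})$ on $\Omega'$. By \eqref{e:trn}, $\log|H|\leqslant A_N$. At $z_0=3d\ii$ we have $|\alpha|^{-1}\geqslant3d-\sqrt q\geqslant5d/2$. So $\|\cB\|\leqslant q|\alpha|(1+r_0\|W\|)\leqslant\frac12$ there, if $r_0$ is small. It follows that $\log|H(z_0)|\geqslant-2A_N$.

Map $\Omega'$ conformally onto the unit disc, sending $z_0$ to $0$. By Jensen's formula, $H$ has $O_\eta(A_N)$ zeros in the compact set $\Omega\cap\{\im z\geqslant\eta\}$. Finally $\det(1-\cB)$ divides $H$, and Proposition \ref{p:IB} completes the proof.
\end{proof}

\subsection{Eigenvalue velocities}\label{s:sub}

\begin{prop}\label{p:vel}
Let $g\in\cZ_0^\perp$ be a real trigonometric polynomial, let $J\subset(-2\sqrt q,2\sqrt q)$ be compact, and let $\delta>0$. Then there is $c>0$ such that
\begin{equation}
\#\big\{i\ \big|\ \lambda_i\in J,\ |\langle\op_N(P_{\lambda_i}(\cA)g)u_i,u_i\rangle|>\delta\big\}=O(N^{n-c}).
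\end{equation}
\end{prop}

\begin{proof}
1. Choose $a$ with $J\subset(-a,a)$, and put $F(z)=\frac{2a}\pi\sin\frac{\pi z}{2a}$. On $\Omega^+=\Omega\cap\{\im z\geqslant0\}$ we have $0\leqslant\im F(z)\leqslant C_4\im z$. Moreover $\im F$ vanishes on the bottom side and on the two vertical sides of $\Omega^+$. We shall prove that, for every $\delta>0$, there is $c>0$ such that
\begin{equation}\label{e:goal}
\sum_{|\lambda_i|<a}\big(F'(\lambda_i)\langle V(\lambda_i)u_i,u_i\rangle-\delta\big)_+=O(N^{n-c}).
\end{equation}
Since $F'$ has a positive minimum on $J$, the proposition follows by applying \eqref{e:goal} to $\pm g$ with a smaller $\delta$.

Fix $0<r<r_0$, independent of $N$, so small that, with $\eta=\delta r/(4C_4)$,
\begin{equation}\label{e:r}
C_1(r+r^2)<1,\qquad C_1C_4\leqslant\frac\delta{4r},\qquad C_2r^2\leqslant\eta<1.
\end{equation}
On the half disc $\mathbb D^+=\{|\beta|\leqslant r,\ \im\beta\geqslant0\}$, consider the harmonic function
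\[
\psi(\beta)=\delta\im\beta+\frac\delta{4r}\re(\beta^2).
\]
As $\im\beta\geqslant(\im\beta)^2/r$ there, we have $\psi(\beta)\geqslant\delta|\beta|^2/(4r)$. Define
\begin{equation}
\Phi(\beta)=\sum_{z\in Z(\beta)\cap\Omega^+}\big(\im F(z)-\psi(\beta)\big)_+.
\end{equation}

2. We claim that $\Phi$ is continuous on $\mathbb D^+$ and subharmonic in its interior. By \eqref{e:strip} and \eqref{e:r}, no zero reaches the top side of $\Omega^+$. Extend the summand by zero across the other three sides. It is then continuous in $(\beta,z)$, because $\psi\geqslant0$. So $\Phi$ is continuous by Hurwitz's theorem.

For interior $\beta$ we have $\psi>0$, so the summand vanishes near these three sides, and it is plurisubharmonic. By the Weierstrass preparation theorem, the zeros are locally holomorphic functions of $\beta$ outside a discrete set. So $\Phi$ is subharmonic outside a discrete set. Being continuous, it is subharmonic in the whole interior.

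3. For real $\beta$ and $z\in Z(\beta)\cap\Omega^+$, \eqref{e:strip} and \eqref{e:r} give $\im F(z)\leqslant C_1C_4\beta^2\leqslant\psi(\beta)$. Thus $\Phi=0$ on $[-r,r]$. On the arc $|\beta|=r$ we have $\psi\geqslant C_4\eta$, so only the zeros with $\im z\geqslant\eta$ contribute. By Proposition \ref{p:zeros}, $\Phi\leqslant CN^{n-c}$ on the arc. The harmonic measure of the arc at the point $\ii y$ is $\frac4\pi\arctan(y/r)$. The maximum principle now gives
\begin{equation}\label{e:max}
\Phi(\ii y)\leqslant CN^{n-c}\,y\qquad\text{for }0<y<r.
\end{equation}

4. Fix $N$ and let $y\to0$. Let $\lambda\in(-a,a)$ be an eigenvalue of $\Delta^N$ of multiplicity $\ell$. Let $v_1,\dots,v_\ell\in\R$ be the eigenvalues of the compression of $V(\lambda)$ to its eigenspace. By \eqref{e:F} and the Schur complement formula, as $\beta\to0$, the function $\beta^{-\ell}\det\cF(\beta,\lambda+\beta t)$ converges locally uniformly in $t$ to a nonzero multiple of $\prod_j(t-v_j)$. By Hurwitz's theorem, $Z(\ii y)$ contains $\ell$ points $z_j=\lambda+\ii yv_j+o(y)$. They satisfy
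\[
\im F(z_j)-\psi(\ii y)=y\,(F'(\lambda)v_j-\delta)+o(y),
\]
and $z_j\in\Omega^+$ for small $y$ whenever $v_j>0$. Dividing \eqref{e:max} by $y$, we get
\[
\sum_\lambda\sum_j(F'(\lambda)v_j-\delta)_+\leqslant CN^{n-c}.
\]
The numbers $\langle V(\lambda)u_i,u_i\rangle$ with $\lambda_i=\lambda$ are obtained from the $v_j$ by a doubly stochastic matrix. So \eqref{e:goal} follows by convexity.
\end{proof}

\subsection{General observables}\label{s:end}

A smooth $f$ need not be of the form $P_\lambda(\cA)g$ with $g$ continuous. We get around this by using the positivity of semiclassical measures.

\begin{proof}[Proof of Theorem \ref{t:LD}]
1. By \eqref{e:out}, we may assume that $I$ is a compact subset of $(-2\sqrt q,2\sqrt q)$. Suppose that \eqref{e:LD} fails for all $C,c>0$. Then along some sequence $N\to\infty$, the set in \eqref{e:LD} has $N^{n-o(1)}$ elements.

Let $g_1,g_2,\dots$ be real trigonometric polynomials spanning all trigonometric polynomials in $\cZ_0^\perp$. By Proposition \ref{p:vel} and a diagonal argument, we can pick an eigensection $u_N$ from the set in \eqref{e:LD}, with eigenvalue $\lambda_N$, in such a way that
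\[
\langle\op_N(P_{\lambda_N}(\cA)g_l)u_N,u_N\rangle\longrightarrow0\qquad\text{for every }l.
\]
Pass to a subsequence along which $\lambda_N\to\lambda\in I$ and all $\langle U_\omega u_N(v),u_N(v)\rangle$ converge. By \eqref{e:rel}, the limits are positive definite functions of $\omega$. So there is a probability measure $\mu$ on $X\times\bT^{2n}$ with $\langle\op_N(g)u_N,u_N\rangle\to\mu(g)$ for all smooth $g$. We have $|\mu(f)-\langle f\rangle|\geqslant\delta$, and by density
\begin{equation}\label{e:mu}
\mu(P_\lambda(\cA)g)=0\qquad\text{for all continuous }g\in\cZ_0^\perp.
\end{equation}
We reach a contradiction by showing that $\mu$ is the uniform measure.

2. By \eqref{e:s}, the number $s=s(\lambda)$ is nonreal if $\lambda\neq0$, and equals $-d$ if $\lambda=0$. In both cases $\re(s^j)\leqslant0$ for some $j\geqslant1$. The polynomial
\[
\widetilde P(x)=x^{2j}-2\re(s^j)x^j+|s|^{2j}=(x^j-s^j)(x^j-\bar s^j)
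\]
has nonnegative coefficients and is divisible by $P_\lambda$. Let $\Pi$ be the orthogonal projection onto $\cZ_0$, which commutes with $\cA$. For continuous $g\geqslant0$, the positivity of $\cA$ and \eqref{e:mu} give
\[
|s|^{2j}\mu(g)\leqslant\mu(\widetilde P(\cA)g)=\mu(\widetilde P(\cA)\Pi g)\leqslant C\langle g\rangle.
\]
Hence $\mu$ has a bounded density $\varrho$. In particular $\varrho\in\sK_0$.

3. Now \eqref{e:mu} reads $P_\lambda(\cA)(1-\Pi)\varrho=0$. If $\lambda\neq0$, then $P_\lambda(\cA)$ is invertible, because $\cA$ is selfadjoint and $s$ is nonreal. If $\lambda=0$, then $P_\lambda(\cA)=(d+\cA)^2$, whose kernel lies in $\cZ_0$ by Lemma \ref{l:gap}. In both cases $\varrho\in\cZ_0$.

If $X$ is not bipartite, this says that $\varrho$ is constant. If $X$ is bipartite, then $\varsigma$ anticommutes with $\Delta^N$ and $\lambda_N\neq0$. So $\langle\varsigma u_N,u_N\rangle=0$, whence $\mu(\varsigma)=0$ and $\varrho$ is again constant.
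\end{proof}

\section{Applications}\label{s:app}

In \S\,\ref{s:lat}, we give a case of our theorems in which \BIV\ fails. In \S\S\,\ref{s:scar} and \ref{s:short}, we prove the two parts of Theorem \ref{t:ex}. Every representation of $\Gamma$ comes from edge labels, as one sees by labeling a spanning tree with the identity. We shall use that $\cH_N$ and $U_\omega$ factor as tensor products over the $n$ coordinate planes $(x_j,\xi_j)$.

\subsection{Holonomy of finite index}\label{s:lat}

Let $X$ have one vertex and two loops, labeled by
\[
E_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad E_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
These matrices freely generate Sanov's subgroup, which has finite index in $\mathrm{SL}_2(\Z)$. So Theorems \ref{t:KM}, \ref{t:QE} and \ref{t:LD} apply to $M_{E_1}+M_{E_1}^{-1}+M_{E_2}+M_{E_2}^{-1}$, with $\vartheta=1$. On the other hand, a subgroup of finite index contains a nontrivial power of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so it never satisfies \BIV.

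\subsection{Scars}\label{s:scar}

\begin{proof}[Proof of Theorem \ref{t:ex}\,\textup{(i)}]
By the ping-pong construction of \cite[\S\,10]{KM}, there are edge labels $\chi_e^1\in\mathrm{SL}_2(\Z)$ whose holonomy satisfies \BIV. Let $\iota=\mathrm{diag}(-1,1)$. Let $\chi_e$ act by $\iota\chi^1_e\iota$ on the second coordinate plane and by $\chi_e^1$ on the other $n-1$ planes. The upper right block of $\chi(\gamma)$ is diagonal with entries $\pm b_\gamma$, where $b_\gamma$ is the upper right entry of $\chi^1(\gamma)$. So \BIV\ holds.

The $\Gamma$-module $\mathbb Q^{2n}$ is a sum of copies of one faithful irreducible module. Hence $\Gamma$ acts faithfully on every nontrivial factor torus, and \EXP\ holds by \cite[Theorem 1]{BG}.

By \eqref{e:U}, complex conjugation in the basis $(\mathsf v_j)$ sends $U_\omega$ to $U_{\iota\omega}$. So if $M$ quantizes $\chi_e^1$, then $\overline M$ quantizes $\iota\chi_e^1\iota$. Up to a phase, $M_e=M\otimes\overline M\otimes M^{\otimes(n-2)}$. The vector $\Psi=\sum_j\mathsf v_j\otimes\mathsf v_j$ is fixed by $M\otimes\overline M$. Therefore the sections with values in $\Psi\otimes(\C^N)^{\otimes(n-2)}$ form a $\Delta^N$-invariant subspace of dimension $|X|N^{n-2}$. Choose an eigenbasis adapted to it.

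For $f=\cos2\pi(x_1-x_2)$, the operator $\op_N(f)$ is the identity on this subspace. If $n\geqslant3$, the restriction of $\Delta^N$ is the Laplacian of $n-2$ copies of $\chi^1$ for some choice of phases, and Theorem \ref{t:KM} applies to it.
\end{proof}

\subsection{Short periods}\label{s:short}

\begin{proof}[Proof of Theorem \ref{t:ex}\,\textup{(ii)}]
Let $E=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Choose integers $j_e=-j_{\bar e}$ that define a nonzero homomorphism $\Gamma\to\Z$. Let $\chi_e$ act by $\chi_e^1$ on the first plane and by $E^{j_e}$ on the second. Then \FREE\ holds. So does \ERG, because every nonzero integer vector of either plane has an infinite orbit.

Let $F_m$ be the Fibonacci numbers. We have $E^m-E^{-m}=F_{2m}(E-E^{-1})$. Take $m$ divisible by $3$, and put $N=F_{2m}$ and $T=2m$. Then $N$ is even, $T\leqslant C\log N$, and $E^T\equiv I$ modulo $N$, where $E^T$ now denotes the $T$-th power. Let $M$ quantize $E$. On the second plane, put
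\[
f=2\cos4\pi x_2,\qquad A=\frac1T\sum_{t=0}^{T-1}M^{-t}\op_N(f)M^t.
\]
All frequencies that occur lie in $2\Z^2$, and for such $\omega$ we have $U_{\omega+N\omega'}=U_\omega$ by \eqref{e:rel}. It follows that $A$ commutes with $M$. It also follows that $\tr(U_\omega U_{\omega'})\in\{0,1\}$ for all these frequencies. Keeping only the term $t=0$, we get
\[
\tr A^2=\tr(A\op_N(f))\geqslant2/T.
\]
The normal operators $\Delta^N$, $1\otimes M$ and $1\otimes A$ commute. In a joint eigenbasis, $\langle\op_N(f)u_i,u_i\rangle$ is the eigenvalue of $1\otimes A$ on $u_i$. Hence $\Var_N(f)=\tr A^2\geqslant c/\log N$.
\end{proof}

\end{document}
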